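\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\eT}{T^{\mathit{el}}}
\newcommand{\CDTDu}{\widetilde{\mathrm{CDTD}}{}^{u}}
\newcommand{\CDTDd}{\widetilde{\mathrm{CDTD}}{}^{\delta}}
\newcommand{\tDD}{\mathit{DD}}
\newcommand{\tDA}{\mathit{DA}}
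\newcommand{\tAD}{\mathit{AD}}
\newcommand{\tAA}{\mathit{AA}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Neg}{neg}

\begin{document}

\title[The unoriented skein relation from rectangles]{The unoriented skein relation for tangle Floer homology from rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petkova and Wong proved that the tangle Floer bimodule of a tangle is the mapping cone of a map between the bimodules of its two resolutions at a crossing. We give a short proof of this theorem, with its $\delta$-grading shifts, for all four types of bimodules. The only domains we count are rectangles. A weighted count of them defines an operator with square $u^3$ over $\F[u,v]/(uv)$, and the skein relation follows from the identity $u^3+v^6=(u+v^2)^3$ in this ring.
\end{abstract}

\maketitle

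\section{Introduction}
\label{sec:intro}

\emph{Knot Floer homology}, due to Ozsv\'ath and Szab\'o \cite{hfk} and to Rasmussen \cite{ras}, is a link invariant whose graded Euler characteristic recovers the Alexander polynomial. Manolescu \cite{man} uses holomorphic polygons to place a link and its two resolutions at a crossing in an exact triangle, and Manolescu and Ozsv\'ath \cite{mo} determine how the maps shift the $\delta$-grading. For links, there are also proofs by grid diagrams, due to Wong \cite{wong} and to Ozsv\'ath, Stipsicz, and Szab\'o \cite[Section~10.2]{oss}, and a proof by peculiar modules, due to Zibrowius \cite{zib}. Vela-Vick and Wong \cite{vw} establish a triangle in bordered--sutured Floer homology, with relative gradings. The last two arguments reduce to small computations through holomorphic gluing theorems along a four-punctured sphere.

\emph{Tangle Floer homology}, constructed by Petkova and V\'ertesi \cite{pv}, extends knot Floer homology to tangles $T \subset I \times \R^2$. A Heegaard diagram for $T$ with $N$ markers yields an ungraded type~$\tDD$ structure $\CDTDu(T,N)$, and an orientation of $T$ refines it to a $\delta$-graded structure $\CDTDd(T,N)$. There are versions of types $\tDA$, $\tAD$, and $\tAA$ as well. The purpose of this paper is to simplify the proof of the unoriented skein relation of Petkova and Wong \cite[Theorems~2 and~3]{pw} for these bimodules.

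Let $T_\infty$ be a tangle with a chosen crossing, drawn so that the overstrand has the greater slope. Replace the crossing by two horizontal strands to get $T_0$, and by a cap followed by a cup to get $T_1$.

\begin{thm}[Petkova--Wong]
\label{thm:main}
For some type~$\tDD$ homomorphism $F_0 \colon \CDTDu(T_0,N) \to \CDTDu(T_1,N)$, there is a homotopy equivalence
\[
  \CDTDu(T_\infty,N) \simeq \Cone(F_0).
\]
The same is true of the bimodules of types $\tDA$, $\tAD$, and $\tAA$.
\end{thm}

Now orient the three tangles arbitrarily. Write $\Neg(T_k)$ for the number of negative crossings in the given diagram of $T_k$, and put $e_0 = \Neg(T_1)-\Neg(T_0)$ and $e_1 = \Neg(T_\infty)-\Neg(T_1)$.

\begin{thm}[Petkova--Wong]
\label{thm:graded}
The homomorphism $F_0 \colon \CDTDd(T_0,N) \to \CDTDd(T_1,N)$ can be taken to have $\delta$-degree $(e_0-1)/2$, with a $\delta$-graded homotopy equivalence
\[
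  \CDTDd(T_\infty,N) \simeq \Cone(F_0)\left[\frac{e_1-1}{2}\right].
\]
The same is true of the bimodules of types $\tDA$, $\tAD$, and $\tAA$.
\end{thm}

\begin{rmk}
As in the proof in \cite{pw}, $N$ is the number of markers coming from any decomposition of the three tangles into elementary pieces that differ only at the chosen crossing. The oriented skein relation is a separate result of \cite{pw}, which we do not discuss.
\end{rmk}

The original proof defines maps by counting triangles, quadrilaterals, pentagons, hexagons, and heptagons. It then verifies the three hypotheses of the triangle detection lemma \cite[Lemma~4.2]{bdc}, two of them through tables of $80$ and $46$ cases.

We use the same three Heegaard diagrams, drawn on one grid as in \cite[Section~4]{pw}. They differ in six squares, three on either side of a $\beta$ circle. Give these squares the weight $u$ on one side and $v$ on the other, and set $uv=0$. The usual argument for $\partial^2=0$ shows that the weighted count of rectangles satisfies $\partial^2=u^3$. Therefore
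\[
  (\partial+v^3)^2 = s^3, \qquad \text{where } s = u+v^2.
\]
Modulo $s$, the operator $\Theta = \partial+v^3$ is the direct sum of the differentials of the three tangles. Modulo $s^3$, it defines a contractible complex. The filtration of this complex by powers of $s$ gives the skein relation. The grading shifts come from averaging the three gradings.

We found $\Theta$ by straightening the polygons of \cite{pw}, which descend from those of \cite{wong}, into rectangles and adding up the resulting maps in a generating series. The coefficients of $s$, $s^2$, and $s^3$ in $\Theta^2=s^3$ have the form of the three hypotheses of the triangle detection lemma. Curved complexes with two kinds of variables whose mixed products vanish appear in \cite{zib}, and reading off a null-homotopy from the curvature is a standard device for matrix factorizations; see, for example, \cite{kr}. Lemmas~\ref{lem:orientation} and~\ref{lem:degree} are versions of lemmas in \cite[Section~4]{pw}, and are proved again here. From \cite{pw} we take only definitions and diagrams.

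\subsection*{Organization}
Section~\ref{sec:background} contains an algebraic lemma and recalls the bimodules. Theorem~\ref{thm:main} is proved in Section~\ref{sec:skein}, and Theorem~\ref{thm:graded} in Section~\ref{sec:gradings}.

\section{Background}
\label{sec:background}

\subsection{Algebraic structures}

We work over $\F$, in the language of \cite[Section~2]{lot}. A type~$\tDD$ structure over differential algebras $(A,A')$ is a left type~$D$ structure $(M,\delta^1)$ over $B = A \otimes (A')^{\mathrm{op}}$. We identify it with the $B$-module $B \otimes M$, where the tensor product is over the idempotents, with the differential that extends $\delta^1$ by the Leibniz rule
\[
  \partial(c\,x) = (dc)\,x + c\,\partial x, \qquad c \in B.
\]
Morphisms are then $B$-linear maps, homomorphisms are $B$-linear chain maps, and homotopies and mapping cones have their usual meanings.

In the graded setting, differentials have degree $-1$, and $\M[q]$ is $\M$ with $q$ added to all degrees. The cone of a homomorphism $\M \to \N$ of degree $\ell$ is graded as $\M[\ell+1] \oplus \N$.

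\begin{lem}
\label{lem:algebra}
Let $P = P_\infty \oplus P_0 \oplus P_1$ be a $B$-module, and let $\Theta = \Theta_0 + \sigma\Theta_1 + \dotsb$ be an $\F[\sigma]$-linear operator on $P[\sigma]$ that satisfies the Leibniz rule. Suppose that $\Theta^2 = \sigma$ and that
\[
  \Theta_0 = \begin{pmatrix} \partial_\infty & 0 & 0 \\ * & \partial_0 & 0 \\ * & f & \partial_1 \end{pmatrix}.
\]
Then $f$ is a homomorphism, and the starred entries form a homotopy equivalence $G \colon (P_\infty,\partial_\infty) \to \Cone(f)$. If $P[\sigma]$ is graded and $\Theta$ has degree $-1$, then $f$ and $G$ have degree $-1$, and the homotopy inverse and the homotopies have degree $1$.
\end{lem}

\begin{proof}
By the Leibniz rule, $\Theta_1$ and the off-diagonal entries of $\Theta_0$ are $B$-linear. The first two coefficients of $\Theta^2=\sigma$ are
\[
  \Theta_0^2 = 0, \qquad \Theta_0\Theta_1 + \Theta_1\Theta_0 = \Id.
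\]
The first equation shows that $f$ and $G$ are chain maps. With respect to $P = P_\infty \oplus \Cone(f)$, write
\[
  \Theta_0 = \begin{pmatrix} \partial_\infty & 0 \\ G & \partial_f \end{pmatrix}, \qquad
  \Theta_1 = \begin{pmatrix} H & G' \\ * & H' \end{pmatrix}.
\]
Three entries of the second equation read
\[
  \partial_\infty G' = G'\partial_f, \qquad
  G'G = \Id + \partial_\infty H + H\partial_\infty, \qquad
  GG' = \Id + \partial_f H' + H'\partial_f .
\]
In the graded case $\sigma$ has degree $-2$, so $\Theta_1$ has degree $1$.
\end{proof}

\subsection{Tangle Floer homology}
\label{ssec:tf}

We recall the fully blocked theory of \cite{pv, pvintro}, with the type~$\tDD$ conventions of \cite[Section~2.2]{pw}.

The algebra $\A_n$ has a basis of bijections between subsets of $\{0,\dotsc,n\}$. These are drawn as strand diagrams over $n$ horizontal orange lines at heights $\frac12, \dotsc, n-\frac12$. The product concatenates diagrams with matching ends, and the differential is the sum of the smoothings of one crossing between strands. A diagram is zero if a strand crosses another strand or an orange line twice. The degree $\delta(a)$ of a basis element counts $1$ for each crossing of two strands, and $-\frac12$ for each crossing of a strand with an orange line.

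The $(n,n)$-tangles of Section~\ref{sec:skein} have genus-one Heegaard diagrams. Once the forbidden regions are removed, such a diagram lies in the cylinder
\[
  S = [-n-1,\,1] \times \R/(2n+2)\Z .
\]
We use compass directions in $S$, and call the second coordinate the height. For $0 \le j \le n$, the circle $\beta_j$ is the vertical circle at $-j$, and the arcs $\alpha_j^R$ and $\alpha_j^L$ are the horizontal segments at heights $j+\frac12$ and $-j-\frac12$. \emph{Column $j$} is the annulus between $\beta_{j-1}$ and $\beta_j$, and \emph{row $h$} is the strip between heights $h\pm\frac12$. Rows $0$ and $n+1$ are called the \emph{seams}. They separate the \emph{right grid}, at heights in $(0,n+1)$, from the \emph{left grid}, at heights in $(-n-1,0)$. Each column contains two markers, the seams contain none, and every other row contains one.

A \emph{generator} $\x$ consists of one point of each $\beta$ circle, the points lying on distinct $\alpha$ arcs. We call the unoccupied $\alpha$ arcs the \emph{holes} of $\x$. Let $B = \A_n \otimes \A_n^{\mathrm{op}}$. By reflecting the diagrams in the second factor, we view basis elements of $B$ as bijections between sets of $\alpha$ arcs that preserve each grid. Let $e_\x$ be the identity bijection of the holes of $\x$, and let
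\[
  C = \bigoplus_\x B e_\x \cdot \x .
\]

Consider an embedded rectangle $\rho \subset S$ with horizontal sides on $\alpha$ arcs. We allow two kinds. An \emph{interior} rectangle has both vertical sides on $\beta$ circles. A \emph{bordered} rectangle has one on a $\beta$ circle and one on $\partial S$, and does not cross a seam. We say that $\rho$ goes \emph{from $\x$ to $\y$} if $\y$ is obtained by sliding a point of $\x$ up the whole western side of $\rho$ and a point of $\x$ down the whole eastern side, ignoring a side on $\partial S$. It is \emph{empty} if its interior contains no point of $\x$; an empty rectangle may contain markers. For interior $\rho$, set $a(\rho)=e_\x$. A bordered rectangle moves one hole along its side on $\partial S$, and $a(\rho)$ is the bijection from the holes of $\x$ to those of $\y$ that performs this move and fixes the other holes. The type~$\tDD$ structure of the diagram is $C$ with the differential
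\[
  \x \longmapsto \sum a(\rho)\,\y,
\]
summed over all $\y$ and all empty rectangles $\rho$ from $\x$ to $\y$ that contain no marker.

A general tangle is cut into elementary pieces, each with a left and a right grid of this kind; for a cup or a cap, the two grids have different numbers of rows. We use the following foundational facts; see \cite[Section~12]{pv} and \cite[Section~2.2]{pvintro}.
\begin{enumerate}
  \item The graded homotopy type of each bimodule depends only on the oriented tangle and the number of markers.
  \item Concatenating tangles corresponds to taking the box tensor product of a type~$A$ side with a type~$D$ side. Gradings and numbers of markers add.
  \item For diagrams assembled from grids, the structure maps do not depend on the orientation of the tangle, and those with more than one algebra input vanish.
\end{enumerate}

Finally, an orientation divides the set of markers as $\MM = \XX \sqcup \OO$, with one $X$ and one $O$ in each column. Within each grid, the letter records the horizontal direction of the corresponding piece of the tangle. Two points of one grid form an \emph{inversion} if their orders by $\beta$ index and by $\alpha$ index are strictly opposite. Let $\inv$ count inversions within a set or between two sets, and let superscripts $L$ and $R$ denote restriction to the two grids. The grading $\delta = M-A$ of \cite[Section~3.4]{pv} is the sum over the elementary pieces of
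\begin{equation}
\label{eq:delta}
  g(\x) + \tfrac12\bigl(\inv\XX^R + \inv\OO^R - \inv\XX^L - \inv\OO^L\bigr) + \tfrac12\bigl(|\XX^R| - |\OO^L|\bigr),
\end{equation}
where
\begin{equation}
\label{eq:g}
  g(\x) = \inv\x^R - \tfrac12\inv(\x^R,\MM^R) - \inv\x^L + \tfrac12\inv(\x^L,\MM^L).
\end{equation}

\section{The unoriented skein relation}
\label{sec:skein}

We begin with a single crossing. Fix $1 \le i < n$, let $\eT_\infty$ be the $(n,n)$-tangle in which strands $i$ and $i+1$ cross as in Section~\ref{sec:intro}, and let $\eT_0$ and $\eT_1$ be its resolutions. We identify $\{0,1,\infty\}$ with $\Z/3\Z$ by setting $\infty=2$.

The Heegaard diagrams $\HD_k$ for $\eT_k$ have most of their markers in common. These \emph{fixed markers} lie in rows $\pm j$ of column $j$ for $j \ne i,i+1$, and in row $-i$ of column $i$. The other three markers lie in the rows
\[
  h_0 = i, \qquad h_\infty = i+1, \qquad h_1 = -i-1 .
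\]
In $\HD_k$, the marker of row $h_k$ is in column $i$, just east of $\beta_i$, and the other two are in column $i+1$, just west of $\beta_i$. See Figure~\ref{fig:local}. Write $\M_k$ for the type~$\tDD$ structure of $\HD_k$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r}
 \\ \text{row } h_\infty \\ \text{row } h_0 \\ \\ \text{row } {-i} \\ \text{row } h_1
\end{array}
\quad
\begin{array}{|c|c|}
\multicolumn{2}{c}{\HD_\infty}\\ \hline
 & \times \\ \hline \times & \\ \hline \cdots & \cdots \\ \hline & \times \\ \hline \times & \\ \hline
\end{array}
\qquad
\begin{array}{|c|c|}
\multicolumn{2}{c}{\HD_0}\\ \hline
\times & \\ \hline & \times \\ \hline \cdots & \cdots \\ \hline & \times \\ \hline \times & \\ \hline
\end{array}
\qquad
\begin{array}{|c|c|}
\multicolumn{2}{c}{\HD_1}\\ \hline
\times & \\ \hline \times & \\ \hline \cdots & \cdots \\ \hline & \times \\ \hline & \times \\ \hline
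\end{array}
\qquad
\begin{array}{|c|c|}
\multicolumn{2}{c}{\text{weights}}\\ \hline
u & v \\ \hline u & v \\ \hline \cdots & \cdots \\ \hline 1 & 0 \\ \hline u & v \\ \hline
\end{array}
\]
\caption{Columns $i+1$ and $i$. In each picture the middle line is $\beta_i$.}
\label{fig:local}
\end{figure}

\begin{prop}
\label{prop:local}
There is a homomorphism $f_0 \colon \M_0 \to \M_1$ with $\M_\infty \simeq \Cone(f_0)$.
\end{prop}

Let $R = \F[u,v]/(uv)$. In each row $h_k$, give the square in column $i+1$ the weight $u$ and the square in column $i$ the weight $v$. Give the squares with fixed markers the weight $0$, and all other squares the weight $1$. The weight $w(\rho) \in R$ of a rectangle is the product of the weights of its squares. Define an $R$-linear operator $\partial$ on $C \otimes R$ by the Leibniz rule and
\[
  \partial\x = \sum w(\rho)\,a(\rho)\,\y,
\]
where the sum is now over all $\y$ and all empty rectangles from $\x$ to $\y$. The proof of the next lemma is the argument for $\partial^2=0$ in grid homology \cite{most}, with the boundary taken into account.

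\begin{lem}
\label{lem:square}
We have $\partial^2 = u^3$.
\end{lem}

\begin{proof}
It suffices to compute $\partial^2\x$. This is the sum of the terms $w(\rho)\,da(\rho)\,\y$ and of the terms $w(\rho)w(\rho')\,a(\rho)a(\rho')\,\z$, where $\rho$ goes from $\x$ to $\y$, $\rho'$ goes from $\y$ to $\z$, and both are empty. Call an $\alpha$ arc \emph{common} if it contains a side of $\rho$ and a side of $\rho'$. If $\y$ has a point on a common arc, that point is a corner of both rectangles. If not, both rectangles are bordered and they move the same hole.

We discard the pairs that move one hole in two opposite directions, since its strand crosses an orange line twice. We also discard the pairs that cover a whole row other than a seam, since such a row contains a fixed marker or has weight $uv=0$. The remaining pairs are sorted by the number of common arcs.

\emph{No common arc.} Call the pair \emph{staggered} if both rectangles meet the same component of $\partial S$, in intervals that overlap but are not nested. Suppose that this happens on the eastern boundary; the western case is obtained by a rotation through $\pi$. If $\rho$ were the lower rectangle, then the northwest corner of $\rho$ or the southwest corner of $\rho'$ would lie inside the other rectangle, although both belong to $\y$. So $\rho$ is the higher one. The two moving holes then pass each other twice, and $a(\rho)a(\rho')=0$.

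If the pair is not staggered, we claim that the two rectangles remain empty when they are used in the opposite order. This can fail only if a corner of $\rho$ in $\x$ lies inside $\rho'$, or a corner of $\rho'$ in $\z$ lies inside $\rho$. These possibilities are symmetric, so suppose that the southwest corner of $\rho$ lies inside $\rho'$. As $\rho'$ contains no point of $\y$, its top is below the top of $\rho$, and it extends no farther east than $\rho$. Either both rectangles reach the eastern boundary and the pair is staggered, or the northeast corner of $\rho'$ is a point of $\y$ inside $\rho$. Both are excluded, which proves the claim. Two moving holes can pass each other twice only in a staggered pair, so both orders give the same algebra element. The two terms cancel.

\emph{One common arc.} The rectangles share a corner, or move one hole twice in the same direction. Thus they are stacked with a vertical side aligned, or stand side by side with a horizontal side aligned. A stack cannot overlap itself by wrapping around $S$. Indeed, it avoids the seams if both rectangles are bordered, and otherwise an overlap would put a corner in $\y$ of the narrower rectangle inside the wider one. Hence the union is an embedded L-shaped region, or else a bordered rectangle made of two bordered rectangles of equal width.

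An L-shaped region can be cut from its reflex corner in two ways, and so it arises from exactly two pairs going from $\x$ to $\z$. Both pairs are empty, because the curves through the reflex corner carry no point of $\x\cap\z$. The region has at most one side on $\partial S$, since otherwise it would have been discarded for covering a row. If it has one, the same description applies upon regarding that component of $\partial S$ as an extra $\beta$ circle, and the moving hole as a point on it. For either cut, the product of the algebra elements simply moves this hole along that side. So the two terms cancel.

An empty bordered rectangle $\tau$ from $\x$ to $\z$ arises from one pair for each hole of $\x$ strictly between its horizontal sides. These holes also index the crossings between strands of $a(\tau)$, and smoothing a crossing gives the product for the corresponding pair. These pairs therefore cancel all the terms $w(\tau)\,da(\tau)\,\z$.

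\emph{Two common arcs.} Bordered rectangles would move a hole and then move it back, so both rectangles are interior. Then $\z=\x$, and their union is the annulus between two $\beta$ circles. By emptiness it is a single column. Each column arises in this way exactly once, by cutting it at the two points of $\x$ on its boundary. Column $i+1$ has weight $u^3$, and every other column contains a fixed marker. Thus $\partial^2\x=u^3\x$.
\end{proof}

Set $\Theta = \partial + v^3$ and $s = u+v^2$. Since the characteristic is $2$ and $uv=0$, we obtain
\begin{equation}
\label{eq:cube}
  \Theta^2 = u^3+v^6 = s^3 .
\end{equation}

Going north along $\beta_i$, one meets the heights $h_k, h_{k-1}, h_{k-2}$ in this cyclic order. Set $\zeta(\x)=k$ if the point of $\x$ on $\beta_i$ lies on the arc that runs north from $h_k$ to $h_{k-1}$. Extend $\zeta$ to a $\Z/3\Z$-grading of $C\otimes R$ by
\[
  \zeta(B)=0, \qquad \zeta(v)=1, \qquad \zeta(u)=-1 .
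\]
Then $s$ is homogeneous, with $\zeta(s)=-1$. For $m>0$, a rectangle of weight $v^m$ has its western side on $\beta_i$, and moves the point on $\beta_i$ north past $m$ of the three heights. A rectangle of weight $u^m$ has its eastern side on $\beta_i$, and moves the point south past $m$ of them. A rectangle of weight $1$ moves it past none. Hence $\Theta$ preserves $\zeta$.

Let $j_k(\x) \in \{0,1,2\}$ be the residue of $k-\zeta(\x)$, and let $C_k \subset C \otimes R$ be the $B$-submodule generated by the elements $v^{j_k(\x)}\x$. We have $R/(s) = \F[v]/(v^3)$, with $u=v^2$. So $C_k$ maps isomorphically onto the part of $C \otimes R/(s)$ with $\zeta=k$.

\begin{lem}
\label{lem:reduction}
The map $\x \mapsto v^{j_k(\x)}\x$ identifies the differential of $\M_k$ with the reduction of $\Theta$ modulo $s$ on $C_k$.
\end{lem}

\begin{proof}
Let $\rho$ be an empty rectangle from $\x$ that contains no fixed marker, and put $j=j_k(\x)$. As $v^3=0$ in $R/(s)$ and $\Theta$ preserves $\zeta$, we need only show that $v^j w(\rho) \neq 0$ in $R/(s)$ exactly when $\rho$ avoids the markers of $\HD_k$. This is clear if $w(\rho)=1$.

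If $w(\rho)=v^m$ with $m>0$, then $\rho$ covers the $v$-squares in rows $h_{k-j-1},\dotsc,h_{k-j-m}$. Only the $v$-square in row $h_k$ is marked, so $\rho$ avoids the markers exactly when $j+m\le2$.

If $w(\rho)=u^m$ with $m>0$, then $\rho$ covers the $u$-squares in rows $h_{k-j},\dotsc,h_{k-j+m-1}$. Only the $u$-square in row $h_k$ is unmarked, so $\rho$ avoids the markers exactly when $j=0$ and $m=1$, that is, when $j+2m\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The ring $R = \F[s][v]/(v^3+sv)$ is free over $\F[s]$, with basis $1,v,v^2$. The part of $C\otimes R$ with $\zeta=\infty$ is therefore
\[
  \bigoplus_{m\ge0} s^m C_{\infty+m} = \bigl(C_\infty \oplus sC_0 \oplus s^2C_1\bigr)[\sigma], \qquad \sigma=s^3 .
\]
On this module $\Theta^2=\sigma$, by \eqref{eq:cube}. Since $\Theta$ commutes with $s$, it never lowers the exponent of $s$, so its reduction modulo $\sigma$ is lower triangular. By Lemma~\ref{lem:reduction}, the diagonal entries are the differentials of $\M_\infty$, $\M_0$, and $\M_1$. Now apply Lemma~\ref{lem:algebra}.
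\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decompose $T_k = T' \circ \eT_k \circ T''$. Choose bimodules $\N'$ and $\N''$ for $T'$ and $T''$, from diagrams assembled from grids, that are of type~$A$ on the sides facing $\eT_k$ and of the desired types on the outer sides. By facts (1) and (2) of Section~\ref{ssec:tf},
\[
  \Phi(\M_k) = \N' \boxtimes \M_k \boxtimes \N''
\]
is the bimodule of $T_k$ of the desired type. By fact (3), the sums defining these products are finite, and $\Phi$ is a differential graded functor. It thus preserves mapping cones and homotopy equivalences. Apply it to Proposition~\ref{prop:local}, and set $F_0=\Phi(f_0)$.
\end{proof}

\section{Gradings}
\label{sec:gradings}

We first remove the orientations from the problem. Let $g_k$ be the function \eqref{eq:g} for $\HD_k$.

\begin{lem}
\label{lem:orientation}
For a diagram of a tangle $T$ assembled from grids, the grading $\delta^\circ = \delta - \frac12\Neg(T)$ does not depend on the orientation of $T$. For $\HD_k$, it equals $g_k$.
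\end{lem}

\begin{proof}
Both $\delta$ and $\Neg$ are additive, so consider \eqref{eq:delta} for one elementary piece. The term $g$ does not involve the orientation. As each column contains one $O$, the number $|\XX^R|-|\OO^L|$ is $|\MM^R|$ minus the number of columns. This is independent of the orientation, and is zero for $\HD_k$.

The middle term of \eqref{eq:delta} vanishes unless the piece has a crossing whose strands run in the same horizontal direction. A crossing lies in the right grid when its overstrand has the greater slope. It is then negative exactly when the directions agree, so the middle term is $\frac12\Neg$. A crossing in the left grid is positive exactly when the directions agree, so the middle term is $\frac12(\Neg-1)$. The diagrams $\HD_k$ have no crossing in the left grid.
\end{proof}

\begin{lem}
\label{lem:degree}
If an empty rectangle $\rho$ from $\x$ to $\y$ contains $m$ markers of $\HD_k$, then
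\[
  \delta(a(\rho)) + g_k(\y) - g_k(\x) = m-1 .
\]
\end{lem}

\begin{proof}
Give each point of $\x$ the charge $1$ and each marker the charge $-\frac12$. In $S$, inversions are pairs of positive slope in the right grid and pairs of negative slope in the left grid, and \eqref{eq:g} counts these with opposite signs. Slide a point $p$ of $\x$ continuously north. In either grid, when $p$ passes the height of another charge, $g_k$ gains that charge if it lies west of $p$, and loses it if it lies east of $p$. When $p$ passes from one grid to the other, $g_k$ changes, up to sign, by the total charge on one side of the $\beta$ circle of $p$. That total is zero, since each side has twice as many markers as points of $\x$.

If $\rho$ is interior, slide its two points simultaneously. They pass each other once, which contributes $-1$. Each marker in $\rho$ contributes $\frac12+\frac12$, and the two contributions of any other charge cancel. Since $\delta(a(\rho))=0$, the formula holds.

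Suppose that $\rho$ is bordered and spans $\ell$ rows. These rows contain $\ell$ markers. Let $t$ be the number of points of $\x$ at heights strictly between the horizontal sides of $\rho$. A charge at these heights is lost if it is inside $\rho$ and gained otherwise, so
\[
  g_k(\y)-g_k(\x) = t - \tfrac12(\ell-m) + \tfrac12 m .
\]
The moving hole passes $\ell-1-t$ holes and $\ell$ orange lines, so $\delta(a(\rho)) = \ell-1-t-\frac12\ell$. The sum is $m-1$.
\end{proof}

Define a rational grading on $C\otimes R$, using $\delta$ on $B$, by
\[
  \deg\x = \tfrac13\bigl(g_\infty(\x)+g_0(\x)+g_1(\x)\bigr), \qquad \deg u = -\tfrac23, \qquad \deg v = -\tfrac13 .
\]
Each $u$-square is marked in two of the three diagrams, and each $v$-square in one. Averaging Lemma~\ref{lem:degree} over $k$ therefore shows that $\partial$ has degree $-1$. So does $v^3$, and hence so does $\Theta$. The element $s$ is homogeneous of degree $-\frac23$.

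\begin{prop}
\label{prop:graded}
Grade $\M_k$ by $g_k$. Then $f_0$ has degree $-\frac12$, and $\M_\infty \simeq \Cone(f_0)[-\frac12]$.
\end{prop}

\begin{proof}
Let $p$ be the point of $\x$ on $\beta_i$. Start with the markers of all three rows $h_\infty,h_0,h_1$ in column $i+1$, and obtain $\HD_k$ by moving the one in row $h_k$ across $\beta_i$. Among the inversions in \eqref{eq:g}, this affects only that of the marker with $p$, and it changes $g(\x)$ by $-\frac12\epsilon_k$. Here $\epsilon_k=0$ if $p$ and row $h_k$ are in different grids, and otherwise $\epsilon_k$ is $1$ or $-1$ according as $p$ is south or north of that row. Hence
\[
  \deg\bigl(v^{j_k(\x)}\x\bigr) - g_k(\x) = \tfrac12\epsilon_k - \tfrac16(\epsilon_\infty+\epsilon_0+\epsilon_1) - \tfrac13 j_k(\x).
\]
The possible values are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\text{height of } p & \zeta(\x) & (\epsilon_\infty,\epsilon_0,\epsilon_1) & (j_\infty,j_0,j_1) \\ \hline
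(-n-1,\,h_1) & \infty & (0,0,1) & (0,1,2) \\
(h_1,\,0) & 1 & (0,0,-1) & (1,2,0) \\
(0,\,h_0) & 1 & (1,1,0) & (1,2,0) \\
(h_0,\,h_\infty) & 0 & (1,-1,0) & (2,0,1) \\
(h_\infty,\,n+1) & \infty & (-1,-1,0) & (0,1,2)
\end{array}
\]
In every line the difference above is $-\frac16$, $-\frac12$, $-\frac13$ for $k=\infty,0,1$ respectively. Since $\deg s=-\frac23$, the three summands in the proof of Proposition~\ref{prop:local} are
\[
  C_\infty = \M_\infty[-\tfrac16], \qquad sC_0 = \M_0[-\tfrac76], \qquad s^2C_1 = \M_1[-\tfrac53].
\]
By Lemma~\ref{lem:algebra}, the map $f_0 \colon \M_0 \to \M_1$ has degree $-1-\frac76+\frac53=-\frac12$. Thus $sC_0\oplus s^2C_1 = \Cone(f_0)[-\frac53]$. The equivalence $G$ has degree $-1$, so $\M_\infty[-\frac76] \simeq \Cone(f_0)[-\frac53]$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Grade the bimodules $\N'$ and $\N''$ in the proof of Theorem~\ref{thm:main} by $\delta^\circ$. By Lemma~\ref{lem:orientation}, the orientations induced by $T_\infty$, $T_0$, and $T_1$ all give the same grading, and $\Phi(\M_k)[\frac12\Neg(T_k)]$ is the $\delta$-graded bimodule of $T_k$. By Proposition~\ref{prop:graded}, $F_0$ has $\delta$-degree
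\[
  -\frac12 + \frac{\Neg(T_1)-\Neg(T_0)}{2} = \frac{e_0-1}{2}.
\]
Its $\delta$-graded cone is $\Cone(F_0) = \Phi(\Cone(f_0))[\frac12\Neg(T_1)]$. Therefore, for each of the four types,
\[
  \Phi(\M_\infty)\left[\frac{\Neg(T_\infty)}{2}\right]
  \simeq \Phi(\Cone(f_0))\left[\frac{\Neg(T_\infty)-1}{2}\right]
  = \Cone(F_0)\left[\frac{e_1-1}{2}\right]. \qedhere
\]
\end{proof}

\end{document}
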